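\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\bS{\mathbb S}\def\bA{\mathbb A}
\def\e{\varepsilon}\def\g{\mathfrak g}\def\kk{\mathsf k}\def\ee{\mathsf e}\def\TT{\mathsf T}\def\EE{\mathsf E}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\bff{\mathbf f}\def\bfg{\mathbf g}\def\bfh{\mathbf h}
\def\av#1{\langle #1\rangle}
\def\aav#1{\langle\!\langle #1\rangle\!\rangle}
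\def\tn#1{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}\DeclareMathOperator{\dist}{dist}

\title{Derivation of an averaged model for three-dimensional compressible bubbly flows at finite volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a compressible viscous fluid carrying $N$ spherical bubbles which translate, rotate and dilate, in three dimensions and at a volume fraction of order one. Lespagnol and Hillairet constructed weak solutions of this model for fixed $N$, up to collision or collapse. For slowly modulated periodic or quasi-periodic initial arrangements in a periodic box, we prove that the weak solution exists, is unique, and has no collision or collapse, on a time interval independent of $N$ and of the shear viscosity $\mu$. As $N\to\infty$ it is described, up to an error $O(\mu)$, by a closed Baer--Nunziato system with surface tension, coupled to a Williams--Boltzmann equation for the sizes. This is the three-dimensional counterpart of the model derived in one dimension by Hillairet, Mathis and Seguin. We also identify the exact limit for fixed $\mu>0$, and show that it is not determined by the macroscopic data, so that the error cannot be removed.
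\end{abstract}

\tableofcontents

\section{Introduction}
We consider $N$ bubbles $\cB_i(t)=B(x_i(t),R_i(t))$ in the box $\T^3=\R^3/\Z^3$. The remaining region $\Omega_f(t)$ is filled by a compressible fluid. For a $3\times3$ matrix $A$ we write $A^\circ=\frac12(A+A^\top)-\frac13(\tr A)I$. We put $\g=\{A:A^\circ=0\}$, and denote by $\cS$ the space of affine vector fields with gradient in $\g$. The viscous stress is
\[
\bS(\nabla u)=2\mu(\nabla u)^\circ+\nu(\dv u)I,
\]
where $\mu>0$, and the bulk viscosity $\nu$ equals $\nu_f>0$ in the fluid and $\nu_b>0$ in the bubbles. In $\Omega_f(t)$ the density and the velocity solve
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)=\dv(\bS(\nabla u)-pI),\qquad p=p_f(\rho)=a_f\rho^{\gamma_f}.
\end{equation}
The typical size of a bubble is $\e=1/n$, where $n$ is an integer, and $N$ is of order $\e^{-3}$. Bubble $i$ has mass $\e^3m_i$ and surface tension coefficient $\e\kappa$. Inside it,
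\begin{equation}\label{kin}
u=\dot x_i+\varpi_i\times(x-x_i)+\frac{\dot R_i}{R_i}(x-x_i),\qquad \rho=\frac{\e^3m_i}{|\cB_i|},\qquad p=P_b\Big(\frac{R_i}\e,m_i\Big),
\end{equation}
where $\varpi_i$ is the angular velocity and $P_b(r,m)=a_b(3m/4\pi r^3)^{\gamma_b}-\kappa/r$. Here $a_f,a_b>0$, $\kappa\ge0$ and $\gamma_f,\gamma_b>3/2$. The velocity is continuous across the spheres. The seven equations of motion of a bubble are
\begin{equation}\label{dyn}
\int_{\cB_i}\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+(\nu_b\dv u-p)\dv\varphi=\int_{\partial\cB_i}(\bS(\nabla u)-pI)\mathbf n\cdot\varphi\qquad\forall\varphi\in\cS,
\end{equation}
with $\mathbf n$ pointing into the fluid and the stress taken on the fluid side. This model is due to Hillairet, Mathis and Seguin \cite{HMS1}. We take the signs from the weak formulation of Lespagnol and Hillairet \cite{LH}.

The averaged model has three unknowns: a velocity $U$, the fluid density $\rho_f$, and the number density $f(t,x,dr,dm)$ of bubbles with rescaled radius $r$ and mass $m$. The void fraction and the mixture density are $\alpha=\int\frac{4\pi}3r^3f$ and $\bar\rho=(1-\alpha)\rho_f+\int mf$. With $D_t=\partial_t+U\cdot\nabla$, the model reads
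\begin{equation}\label{BN}
\left\{\begin{aligned}
&\partial_t((1-\alpha)\rho_f)+\dv((1-\alpha)\rho_fU)=0,\qquad \bar\rho D_tU=\nabla\sigma,\\
&\partial_tf+\dv(fU)+\partial_r\Big(\frac{r(\sigma+P_b(r,m))}{3\nu_b}f\Big)=0,\\
&\dv U=(1-\alpha)\frac{\sigma+p_f(\rho_f)}{\nu_f}+\int\frac{4\pi}3r^3\,\frac{\sigma+P_b(r,m)}{\nu_b}\,f .
\end{aligned}\right.
\end{equation}
The last line determines the effective flux $\sigma$. In a \emph{classical solution}, $U,\rho_f,\sigma$ are $C^1$ and $f$ is transported by the characteristics.

\begin{remark}
If $f$ is a Dirac mass in $(r,m)$ at each point, then \eqref{BN} is a one-velocity system of Baer--Nunziato type \cite{BN}, with relaxation law
\[
D_t\alpha=\frac{\alpha(1-\alpha)}{(1-\alpha)\nu_b+\alpha\nu_f}\big(P_b-p_f+(\nu_f-\nu_b)\dv U\big).
\]
\end{remark}

\subsection{Weak formulation and main results}
The following definition is the periodic version of the one in \cite{LH}. We put $P_f(\rho)=p_f(\rho)/(\gamma_f-1)$.

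\begin{definition}\label{def:weak}
A \emph{bounded energy weak solution} on $[0,T]$ consists of balls with disjoint closures, with $x_i,R_i\in H^1(0,T)$ and $R_i>0$, a density $0\le\rho\in L^\infty_tL^{\gamma_f}_x$, and a velocity $u\in L^2_tH^1_x$ with $\rho|u|^2\in L^\infty_tL^1_x$. They satisfy \eqref{kin}, the continuity equation on $\T^3$ with its initial datum, and, for almost every $t$,
\begin{gather}
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+p\dv\varphi-\bS(\nabla u):\nabla\varphi,\label{wmom}\\
\Big[\int\tfrac12\rho|u|^2+\int_{\Omega_f}P_f(\rho)\Big]_0^t+\int_0^t\!\!\int\bS(\nabla u):\nabla u\le\int_0^t\!\!\int_{\cup\cB_i}p\dv u .\label{wen}
\end{gather}
Here $\varphi$ is any smooth field which, near the space-time graph of each bubble, agrees with a time-dependent element of $\cS$. The solution is \emph{strong} if, in addition,
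\begin{itemize}
\item $u,\rho,1/\rho$ are bounded, $\nabla u\in L^2_tL^\infty_x$, $\partial_tu+u\cdot\nabla u\in L^2_tL^6_x$ and $\nabla\rho\in L^\infty_tL^6(\Omega_f(t))$.
\end{itemize}
\end{definition}
The right-hand side of \eqref{wen} is the decrease of the internal and surface energies of the bubbles.

We now describe the initial data. Fix integers $M\ge1$, $d\ge0$ and a matrix $\Gamma\in\R^{d\times3}$ such that, for some $c_\Gamma,\varsigma>0$,
\begin{equation}\label{dio}
\dist(\Gamma^\top l,\Z^3)\ge c_\Gamma|l|^{-\varsigma}\qquad\forall l\in\Z^d\setminus\{0\}.
\end{equation}
Almost every $\Gamma$ qualifies, and the condition is void if $d=0$. Let $\Gamma_\e=\e\lfloor\Gamma/\e\rfloor$, entry by entry.

Let $Y=(0,1)^3$ and $Y_0=(\eta,1-\eta)^3$ with $\eta>0$. Let $O_1,\dots,O_M\Subset Y_0$ be disjoint convex open sets. Take smooth functions $\mathsf c_j$, $\mathsf r_j>0$, $\mathsf m_j>0$ of $\omega=(x,\theta)\in\T^3\times\T^d$ with $\overline{B(\mathsf c_j,\mathsf r_j)}\subset O_j$. There are $N=Mn^3$ bubbles, indexed by $i=(k,j)$ with $k\in(\Z/n\Z)^3$, and
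\begin{equation}\label{data1}
x_i(0)=\e\big(k+\mathsf c_j(\omega_k)\big),\quad R_i(0)=\e\,\mathsf r_j(\omega_k),\quad m_i=\mathsf m_j(\omega_k),\qquad\omega_k=(\e k,\Gamma_\e k).
\end{equation}
Take smooth $U_0$ and $\rho_{f,0}>0$ on $\T^3$. We freeze them around the bubbles with a smooth map $\kk:\R^3\to\R^3$ such that $\kk=0$ on $Y_0$ and $\kk(y+k)=\kk(y)+k$ for $k\in\Z^3$:
\begin{equation}\label{data2}
u(0,x)=U_0(\e\kk(x/\e))\ \text{ in }\T^3,\qquad\rho(0,x)=\rho_{f,0}(\e\kk(x/\e))\ \text{ in }\Omega_f(0).
\end{equation}
The corresponding data for \eqref{BN} are $U_0$, $\rho_{f,0}$ and
\[
f_0(x,\cdot)=\sum_{j=1}^M\int_{\T^d}\delta_{(\mathsf r_j(x,\theta),\mathsf m_j(x,\theta))}\,d\theta .
\]
No smallness is assumed. For $d\ge1$ the arrangement need not be locally periodic, and the size distribution can be continuous.

Given a solution of \eqref{BN}, let $\bar X$ be the flow of $U$ and let $\bar x_i(t)=\bar X(t,x_i(0))$. Let $\bar r_i$ solve $3\nu_b\dot{\bar r}_i=\bar r_i(\sigma(t,\bar x_i)+P_b(\bar r_i,m_i))$ with $\bar r_i(0)=R_i(0)/\e$.

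\begin{theorem}\label{main}
There exist $T,C>0$ and a classical solution of \eqref{BN} on $[0,T]$ with the above data, all independent of $\mu$ and $\e$, with the following property. For every $\mu\in(0,1]$ there are $\e_\mu,C_\mu>0$ such that, for $\e\le\e_\mu$:
\begin{enumerate}
\item[(i)] Problem \eqref{NS}--\eqref{dyn}, \eqref{data1}--\eqref{data2} has a strong solution on $[0,T]$. Every bounded energy weak solution on an interval $[0,T']\subset[0,T]$ coincides with it. Moreover $\e/C\le R_i\le C\e$, and $\dist(\cB_i,\cB_{i'})\ge\e/C$ for $i\ne i'$.
\item[(ii)] This solution satisfies
\[
\|u-U\|_{L^2(0,T;L^\infty)}+\sup_{t\le T}\Big(\|\rho-\rho_f\|_{L^\infty(\Omega_f(t))}+\max_i|x_i-\bar x_i|+\max_i\Big|\frac{R_i}\e-\bar r_i\Big|\Big)\le C\mu+C_\mu\sqrt\e .
\]
\item[(iii)] For every $1$-Lipschitz function $\phi$,
\[
\limsup_{\e\to0}\ \sup_{t\le T}\Big|\e^3\sum_i\phi\Big(x_i,\frac{R_i}\e,m_i\Big)-\iint\phi\,f(t,x,dr,dm)\,dx\Big|\le C\mu .
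\]
\end{enumerate}
Suppose that $d=0$ and $M=1$, so that $f$ is concentrated on one radius $r(t,x)$. Then, for $\mu$ small enough, the conclusions hold on any interval $[0,T]$ on which \eqref{BN} has a smooth solution with $\rho_f,r>0$ and
\begin{equation}\label{nocontact}
2r(t,\bar X(t,x))<|\nabla\bar X(t,x)k|\qquad\forall x\in\T^3,\ k\in\Z^3\setminus\{0\}.
\end{equation}
\end{theorem}

Condition \eqref{nocontact} says that the bubbles predicted by the averaged model do not touch. The theorem gives convergence to \eqref{BN} when $N\to\infty$ and $\mu\to0$ slowly enough. The second result shows that no closed model can be exact for fixed $\mu$.

\begin{theorem}\label{noclosure}
Fix $\mu\in(0,1]$. As $\e\to0$, the velocity $u$ converges in $L^2(0,T;L^\infty)$, at rate $\sqrt\e$, to the velocity $U^\mu$ of the two-scale system \eqref{TS} below. There are two arrangements with the same $(U_0,\rho_{f,0},f_0)$ whose limits $U^\mu(t)$ differ for all small $t>0$.
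\end{theorem}

\subsection{State of the art and discussion}
The model \eqref{NS}--\eqref{dyn} was designed in \cite{HMS1} as a starting point for the derivation of averaged equations. In \cite{HMS2}, Hillairet, Mathis and Seguin carried out this derivation in one dimension. They obtained a lifespan independent of $N$, a Baer--Nunziato system with surface tension, and a Williams--Boltzmann equation. In three dimensions, Lespagnol and Hillairet \cite{LH} constructed weak solutions for a fixed number of bubbles, up to collision or collapse. Other models with spherical bubbles are derived by Burtea and G\'erard-Varet \cite{BGV}.

Baer--Nunziato systems have also been obtained from oscillating solutions of the compressible Navier--Stokes equations, following Serre \cite{Serre} and Hillairet \cite{Hil}. The multidimensional results of Bresch and Hillairet \cite{BH15}, and the global result of Burtea and Zatorska \cite{BZ}, allow arbitrary geometries. They require the same viscosities in both phases and have no surface tension. Phase-dependent viscosities are treated in one dimension in \cite{BH19,BBL}. These works rely on the compactness of the effective flux. That mechanism is not available here, because a bubble has infinite shear viscosity.

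For rigid particles in an incompressible fluid, Duerinckx and Gloria \cite{DG} homogenized the steady problem at finite volume fraction. H\"ofer and Schubert \cite{HS} treated moving particles in a dilute regime. Two-scale models with an evolving cell go back to the formal expansions of L\'evy and Sanchez-Palencia \cite{LSP}.

Our proof has three ingredients.
\begin{itemize}
\item We embed the $N$-bubble problem in a family indexed by the phase $\omega$, as in stationary and quasi-periodic homogenization \cite{Koz}. Derivatives in $\omega$ do not cost powers of $\e$. Sobolev embedding in $\omega$ then turns energy estimates into bounds in every cell.
\item A chart built on quaternions makes the sphericity constraint linear, so that the solution can be constructed near a two-scale approximation.
\item The oscillation of the effective flux in a cell is $O(\mu)$. Hence the geometry enters the equations for the velocity and the volumes only with a factor $\mu$. This factor compensates for the loss of one derivative in the equation for the geometry.
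\end{itemize}
Uniqueness uses the relative energy method of \cite{FJN}, with a change of variables as in \cite{KNP}. We do not treat walls or random arrangements, and the threshold $\e_\mu$ is not explicit.

Section~\ref{sec:inter} sets up the intermediate problems and states the results on each. Section~\ref{sec:cell} studies the cell problem. Section~\ref{sec:exist} contains the existence proofs, and Section~\ref{sec:main} concludes.

\section{Intermediate problems}\label{sec:inter}
We use Lagrangian labels $y\in\R^3$ at the scale of the bubbles. Fix balls $B_j=B(y_j,\hat r_j)\Subset O_j$. Their integer translates are the \emph{reference balls}. Let $Y'$ be a smooth convex domain with $\overline Y\subset Y'\Subset(-\eta,1+\eta)^3$, and let $D=Y'\setminus\bigcup_j\overline{B_j}$.

Interpolate centres and radii linearly between $B_j$ and $B(\mathsf c_j,\mathsf r_j)$. The interpolated balls stay in $O_j$, so we can cut off the corresponding affine velocity in $O_j$ and take its flow. This gives diffeomorphisms $\Psi(\omega,\cdot)$ of $Y$, smooth in $\omega$. They equal the identity outside $\bigcup O_j$, and equal $\mathsf c_j+(\mathsf r_j/\hat r_j)(y-y_j)$ on a fixed neighbourhood of $\overline{B_j}$ in $O_j$. Let $\chi_j$ be a radial cut-off supported in this neighbourhood and equal to $1$ near $\overline{B_j}$. The mass density with respect to the labels is
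\begin{equation}\label{rhostar}
\rho_*=\rho_{f,0}(x)\det\nabla_y\Psi\ \text{ outside the balls},\qquad\rho_*=\mathsf m_j/|B_j|\ \text{ in }B_j .
\end{equation}
For a deformation gradient $F$ with $J=\det F$, the pressure is a function $p(q)$ of $q=(\rho_*,J)$. It is $p_f(\rho_*/J)$ in the fluid and $P_b(\hat r_jJ^{1/3},|B_j|\rho_*)$ in $B_j$.

\begin{remark}\label{bilip}
Let $X:\R^3\to\R^3$ be Lipschitz. Assume that $F=\nabla X$ is continuous up to the reference spheres from either side, and that $\inf\det F>0$. Then $X$ is bijective and $X^{-1}$ has Lipschitz constant at most $\|F^{-1}\|_\infty$. Indeed, the two traces of $F$ on a sphere differ by a matrix of rank at most one, so their convex combinations are invertible. Clarke's inverse function theorem \cite{Cla} gives local Lipschitz inverses, and lifting segments gives a global one.
\end{remark}

On a reference ball, $F$ must be a constant element of $\R_+^*SO(3)$. Identify $G=aI+w\times\cdot\in\g$ with the quaternion $a+w$, and set $\Phi(G)v=(a+w)v(a-w)$. The quadratic map $\Phi$ is a covering of $\R_+^*SO(3)$ by $\g\setminus\{0\}$. In particular $\Phi'(G)$ maps $\g$ bijectively onto $\g\Phi(G)$ when $G\neq0$.

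We call a matrix field $H$ \emph{admissible} if, on each reference ball, it is constant in $y$ with value in $\g$. If $G=(G_j)$ denotes its values on the $B_j$, we define on $Y$, and likewise on each cell,
\begin{equation}\label{chart}
\ee(G)(y)=\sum_j\chi_j(y)(\Phi(G_j)-G_j)(y-y_j),\qquad F=\cF(H)=H+\nabla_y\ee(G),\qquad A_K=(\cF'(H)K)F^{-1}.
\end{equation}
Thus $F=\Phi(G_j)$ on $B_j$. The map $\cF'(H)$ adds to $K$ the gradient of a field compactly supported in each cell. If all $G_j\ne0$, it is a bijection from admissible fields onto the fields which are constant on each ball with value in $\g F$.

\medskip\noindent\textbf{The two-scale problem.}
A function of $(\theta,y)$ is \emph{stationary} if $\phi(\theta,y+k)=\phi(\theta+\Gamma k,y)$ for all $k\in\Z^3$. Its mean is $\av\phi=\int_{\T^d}\int_Y\phi$. We fix an integer $\ell\ge\max(8,2d)$, large in terms of $d$ and $\varsigma$, and use the following sets.
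\begin{itemize}
\item $\cH$ is the Hilbert algebra of stationary functions which lie in $H^\ell(\T^d;H^3(D))$ and are independent of $y$ on each $B_j$, with value in $H^\ell(\T^d)$.
\item $\cW$ consists of the admissible matrix fields with entries in $\cH$ whose rows are curl-free on $\R^3$.
\item $\cO\subset\cW$ is the open set where $\inf\det\cF(H)>0$.
\item $\cW_0$ consists of the stationary, admissible, curl-free fields in $L^2(\T^d\times Y)$ with mean zero.
\end{itemize}
Given $H\in\cO$, $p\in\cH$ and $L\in\R^{3\times3}$, the \emph{cell problem} is to find $(K,\pi,\sigma)\in\cW\times\cH\times\R$ such that
\begin{equation}\label{cell}
\begin{gathered}
\av{J(2A_K^\circ+\pi I):A_{K'}}=0\quad\forall K'\in\cW_0,\\
\nu\tr A_K-p=\sigma+\mu\pi,\qquad\av{J\pi/\nu}=0,\qquad\av K=L\av F .
\end{gathered}
\end{equation}
This formulation makes sense for $\mu=0$. We define a matrix $\Sigma$ by
\begin{equation}\label{Sigma}
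\av J\,\Sigma:L'=\av{J(2A_K^\circ+\pi I):A_{K'}}\quad\text{whenever }K'\in\cW,\ \av{K'}=L'\av F .
\end{equation}
One such field is $K'=L'\av F\nabla\kk$, and by \eqref{cell} the choice is irrelevant.

\begin{proposition}\label{p:cell}
For $\mu\in[0,1]$, problem \eqref{cell} has a unique solution. It is linear in $(p,L)$, with an operator depending smoothly on $(H,\mu)\in\cO\times[0,1]$. Moreover
\begin{equation}\label{sigma}
\sigma=\frac{\av J\tr L-\av{Jp/\nu}}{\av{J/\nu}},\qquad\Sigma=\bA(H,\mu)L+\mathbb B(H,\mu)p,\qquad\bA L:L\ge2|L^\circ|^2,
\end{equation}
and $\bA$ is symmetric.
\end{proposition}

The two-scale system has the unknown $V=(U,\rho_*,H)$, a function of $(t,x)$ with values in $\R^3\times\cH\times\cO$. It reads
\begin{equation}\label{TS}
\bar\rho D_tU=\nabla\sigma+\mu\dv\Sigma,\qquad D_t\rho_*=0,\qquad D_tH=K,\qquad\bar\rho=\av{\rho_*}/\av J,
\end{equation}
where the cell problem is solved with $p=p(q)$ and $L=\nabla U$. The initial values are $U_0$, \eqref{rhostar}, and $H=\nabla_y(\Psi-\ee(G))$ with $G_j=(\mathsf r_j/\hat r_j)^{1/2}I$. Thus $F=\nabla_y\Psi$ initially. Since $D_tJ=J\tr A_K$, the pair $(U,q)$ solves
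\begin{equation}\label{red}
\bar\rho D_tU=\nabla\sigma+\mu\dv\Sigma,\qquad D_t\rho_*=0,\qquad\nu D_tJ=J(\sigma+p(q)+\mu\pi).
\end{equation}
By \eqref{sigma}, this is a closed system for $(U,q)$ when $\mu=0$.

A solution with $\mu=0$ gives a solution of \eqref{BN}, as follows. In the fluid, $z=\rho_*/J$ solves $\nu_fD_tz=-z(\sigma+p_f(z))$ with an initial value independent of $(\theta,y)$. Hence $z$ is a function $\rho_f(t,x)$. Put
\[
f=\av J^{-1}\sum_j\int_{\T^d}\delta_{(\hat r_jJ^{1/3},\,|B_j|\rho_*)|_{B_j}}\,d\theta .
\]
Then $1-\alpha=\av{J\mathbf 1_{\rm fluid}}/\av J$ and $D_t\av J=\av J\dv U$. So \eqref{red} and \eqref{sigma} become \eqref{BN}. Conversely, a classical solution of \eqref{BN} defines $J$ through its fluid density and its characteristics.

\begin{proposition}\label{p:TS}
There are $T,C>0$ such that, for all $\mu\in(0,1]$, system \eqref{TS} has a solution $V^\mu\in C([0,T];H^\ell(\T^3))$ with $|F|+|F^{-1}|\le C$. System \eqref{red} with $\mu=0$ has a classical solution $(U^0,q^0)$, and
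\begin{equation}\label{rate}
\sup_{t\le T}\|(U^\mu-U^0,q^\mu-q^0)\|_{H^5(\T^3;\R^3\times\cH^2)}\le C\mu .
\end{equation}
If $d=0$ and $M=1$, the same holds for small $\mu$ on any interval as in the last part of Theorem~\ref{main}.
\end{proposition}

\medskip\noindent\textbf{The $N$-bubble problem.}
The next two statements concern a fixed $\mu>0$.

\begin{proposition}\label{p:eps}
Let $V\in C([0,T];H^\ell(\T^3))$ solve \eqref{TS}, and let $\bar X$ be the flow of its velocity $U$. For small $\e$, the $N$-bubble problem has a strong solution on $[0,T]$ with $\|u-U\|_{L^2_tL^\infty_x}\le C_\mu\sqrt\e$. Its Lagrangian map $X$ satisfies, for $t\le T$, $k\in\Z^3$ and $y\in Y$,
\begin{equation}\label{approx}
|X(t,k+y)-\bar X(t,\e k)|+\big|\e^{-1}\nabla X(t,k+y)-F\big|+\big|\rho(t,X(t,k+y))-\rho_*/J\big|\le C_\mu\sqrt\e,
\end{equation}
where $F,\rho_*,J$ are evaluated at $(t,\bar X(t,\e k),\Gamma_\e k,y)$.
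\end{proposition}

\begin{proposition}\label{p:WS}
A bounded energy weak solution and a strong solution with the same data coincide as long as both are defined.
\end{proposition}

\section{A cell problem}\label{sec:cell}
Stationary functions have the orthonormal basis $e^{2\pi i(l\cdot\theta+(k+\Gamma^\top l)\cdot y)}$, with $(k,l)\in\Z^3\times\Z^d$. Condition \eqref{dio} has the following consequences.
\begin{itemize}
\item A stationary function with zero gradient in $y$ is constant.
\item A curl-free field of mean zero is an $L^2$ limit of gradients of trigonometric polynomials.
\item The mean of the product of a curl-free and a divergence-free field is the product of the means.
\item $\Delta_y$ is invertible on functions of mean zero, with the loss of a fixed number of derivatives in $\theta$.
\end{itemize}
The rows of $\cof F$ are divergence-free. Hence $\av{\cof F}=\cof\av F$ and $\av J=\det\av F$. For a curl-free $\tilde K$ and $A=\tilde KF^{-1}$, we obtain
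\begin{equation}\label{null}
\av{JA}=\av J\av{\tilde K}\av F^{-1},\qquad\av{J\tr A^2}=\av{J(\tr A)^2}\ \text{ if }\av{\tilde K}=0 .
\end{equation}
The second identity is the coefficient of $\tau^2$ in $\av{\det(F+\tau\tilde K)}=\det\av F$. It holds first for trigonometric polynomials $\tilde K$, then by density. It gives the Korn identity
\begin{equation}\label{korn}
2\av{J|A^\circ|^2}=\av{J|A|^2}+\tfrac13\av{J(\tr A)^2}\qquad\text{if }\av{\tilde K}=0 .
\end{equation}
For each $\theta$ we can write $F=\nabla X$ and use $z=X(y)$ as a variable, by Remark~\ref{bilip}. In this variable the inclusions are round, uniformly separated balls.

\begin{lemma}\label{infsup}
Let $\phi\in L^2$ be stationary and independent of $y$ on each ball, with $\av{J\phi}=0$. There is $K\in\cW_0$ with $\tr A_K=\phi$ and $\|K\|_{L^2}\le C\|\phi\|_{L^2}$.
\end{lemma}
\begin{proof}
For $\lambda>0$, the Lax--Milgram lemma gives a stationary $\psi_\lambda$ with $\Delta_z\psi_\lambda=\phi+\lambda\psi_\lambda$. It satisfies
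\[
\|\lambda\psi_\lambda\|_{L^2}+\sqrt\lambda\|\nabla\psi_\lambda\|_{L^2}\le C\|\phi\|_{L^2},\qquad\av{J\psi_\lambda}=0 .
\]
Hence $\lambda\psi_\lambda\rightharpoonup0$ as $\lambda\to0$. By interior regularity, $\nabla_z\psi_\lambda$ is a stationary $H^1$ field. Since $\nabla_z^2\psi_\lambda$ is symmetric, \eqref{null} bounds it in $L^2$ by its trace. A weak limit is locally of the form $\nabla_zv$, with $\dv_zv=\phi$ and $\av{\nabla_yv}=0$.

On a ball where $\phi=\phi_j$, the field $v-\phi_jz/3$ is divergence-free. Subtract its average, and extend it with the Bogovski\u\i{} operator \cite{Gal} to a divergence-free field supported near the ball. Subtracting these extensions from $v$, we get $\nabla_zv=\phi_jI/3$ on each ball. Then $\nabla_yv=\cF'(H)K$ with $K$ as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
After subtracting $L\av F\nabla\kk$ from $K$, it suffices to solve the following more general problem, with $K\in\cW_0$:
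\begin{equation}\label{gen}
\av{J(2A_K^\circ+\pi I):A_{K'}}=\av{g:K'}\ \ \forall K'\in\cW_0,\qquad\tr A_K-\frac{\sigma+\mu\pi}\nu=h,\qquad\av{J\pi/\nu}=h_0 .
\end{equation}
Here $h_0\in\R$, and $g,h,\pi$ are independent of $y$ on each ball.

\emph{Solvability in $L^2$.} By \eqref{null}, adding a constant to $\pi$ only changes $\sigma$ and $h_0$. So we may assume $h_0=0$. The second equation holds for some $\sigma$ if and only if
\[
\av{J\pi'\tr A_K}-\mu\av{J\pi\pi'/\nu}=\av{Jh\pi'}\quad\text{for all }\pi'\text{ with }\av{J\pi'/\nu}=0 .
\]
This is a saddle point problem with a nonnegative penalty term. Its principal form is coercive by \eqref{korn}. Lemma~\ref{infsup}, applied to $\pi'-\av{J\pi'}/\av J$, gives the inf-sup condition. The problem is therefore well posed in $L^2$ for every $\mu\ge0$ \cite{BF}.

\emph{Regularity.} In the variable $z$, write $A_K=\nabla_zv$. In the fluid, \eqref{gen} is the Stokes system with prescribed divergence if $\mu=0$. If $\mu>0$, it is the Lam\'e system once $\pi$ is eliminated. The boundary values of $v$ on the spheres are affine, and the change of variable is $H^4$ in the fluid. The local elliptic estimates \cite{ADN}, integrated in $\theta$, bound $(K,\pi)$ in $L^2(\T^d;H^3(D))$ by the same norm of $(g,h)$ and the $L^2$ norms.

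Difference quotients in $\theta$ preserve $\cW_0$ and solve problems of the form \eqref{gen}. The new data are products of derivatives of $H$ with lower-order derivatives of $(K,\pi)$. Since $\ell\ge2d$, all factors but one can be estimated in $L^\infty_\theta$. By induction, the solution operator is bounded for the norm of $\cH$.

A change of $(H,\mu)$ perturbs \eqref{gen} by a bounded operator from unknowns to data, which depends smoothly on $(H,\mu)$. A Neumann series gives the smooth dependence, including at $\mu=0$.

\emph{The formulas.} By \eqref{null}, $\av{JA_K}=\av JL$. Multiplying $\nu\tr A_K-p=\sigma+\mu\pi$ by $J/\nu$ and averaging gives the formula for $\sigma$. Now let $p=0$, and let $(K',\pi')$ be the solution for $L'$. Then \eqref{Sigma} gives
\[
\av J\,\bA L:L'=2\av{JA_K^\circ:A_{K'}^\circ}+\mu\av{J\pi\pi'/\nu}.
\]
This is symmetric, and Jensen's inequality gives $\bA L:L\ge2|L^\circ|^2$.
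\end{proof}

\section{Existence proofs for the intermediate problems}\label{sec:exist}

\subsection{The two-scale system and the vanishing shear viscosity limit}
We prove Proposition~\ref{p:TS}. In this subsection $\|\cdot\|_k$ is the norm of $H^k(\T^3)$ for Hilbert-valued functions, and constants do not depend on $\mu$. By \eqref{sigma},
\begin{equation}\label{garding}
\sigma=\nu_e(q)\dv U-p_e(q)\ \text{ with }\nu_e\ge\min(\nu_f,\nu_b),\qquad\int_{\T^3}\bA\nabla v:\nabla v\ge\|\nabla v\|_0^2 .
\end{equation}
For fixed $\mu>0$, system \eqref{TS} therefore couples a uniformly parabolic system to transport equations. The classical iteration for such systems \cite{VH} uses only energy and Moser estimates, and applies to Hilbert-valued unknowns. It gives a local solution $V\in C_tH^\ell$ with $U\in L^2_tH^{\ell+1}$. This solution continues as long as $\|V\|_\ell$ is bounded and the values of $V$ stay well inside a set on which the coefficients and their derivatives are bounded.

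\emph{Step 1: uniform estimate.} Let $V^\flat$ be a smooth reference function on $[0,T]\times\T^3$, with $\rho_*^\flat>0$, $H^\flat\in\cO$ and $V^\flat(0)=V(0)$. Its range is compact. By Proposition~\ref{p:cell}, there is $\eta_0>0$ such that all coefficients have bounded derivatives up to order $\ell+1$ within distance $2\eta_0$ of this range, uniformly in $\mu\in[0,1]$. We work on the maximal interval where
\begin{equation}\label{boot}
\|V-V^\flat\|_{W^{2,\infty}(\T^3)}\le\eta_0 .
\end{equation}
Set
\[
E=1+\|U\|_\ell^2+\|q\|_\ell^2+\|H\|_{\ell-1}^2+\mu\|H\|_\ell^2,\qquad Q=\|\dv U\|_\ell^2+\mu\|\nabla U\|_\ell^2 .
\]
The fields $K,\pi,\Sigma$ are affine in $\nabla U$. The Moser estimates, applied to \eqref{TS} for $H$ and to \eqref{red} for $(U,q)$, give
\begin{equation}\label{moser}
\|D_tH\|_{\ell-1}+\sqrt\mu\|D_tH\|_\ell+\|D_tq\|_\ell+\|D_tU\|_{\ell-1}\le C(\sqrt E+\sqrt Q),\qquad\|D_tU\|_{L^\infty}\le C .
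\end{equation}
For $|\beta|\le\ell$ they also give
\[
\|\partial^\beta\sigma-\nu_e\dv\partial^\beta U\|_0+\sqrt\mu\,\|\partial^\beta\Sigma-\bA\nabla\partial^\beta U\|_0\le C\sqrt E .
\]
Apply $\partial^\beta$ to the momentum equation and multiply by $\partial^\beta U$. Use \eqref{garding} and the relation $\partial_t\bar\rho+\dv(\bar\rho U)=0$. The commutators $[\partial^\beta,\bar\rho]D_tU$ and $[\partial^\beta,U\cdot\nabla]U$ are $O(\sqrt E+\sqrt Q)$ in $L^2$. Hence
\[
\frac d{dt}\sum_{|\beta|\le\ell}\int\bar\rho|\partial^\beta U|^2+cQ\le C\sqrt E(\sqrt E+\sqrt Q).
\]
By \eqref{moser} and the usual transport estimates, the time derivatives of the other terms of $E$ have the same upper bound. Young's inequality and Gronwall's lemma give $E\le Ce^{Ct}$. In particular, $\partial_tV$ is bounded in $H^{\ell-2}\subset W^{2,\infty}$.

Taking $V^\flat=V(0)$, we see that \eqref{boot} holds up to a time $T$ independent of $\mu$. For small $\eta_0$, it also bounds $F$ and $F^{-1}$.

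\emph{Step 2: the limit.} By Step 1, the terms $\mu\dv\Sigma$ and $\mu\pi$ in \eqref{red} are $O(\mu)$ in $H^5$. Let $(\delta U,\delta q)$ be the difference of the solutions for $\mu$ and $\mu'$. Apply the computation of Step 1 to the difference of the equations \eqref{red}, at order $5$, treating these terms as sources. We get
\[
\frac d{dt}Z+c\|\dv\delta U\|_5^2\le CZ+C(\mu+\mu')^2,\qquad Z\simeq\|\delta U\|_5^2+\|\delta q\|_5^2,\qquad Z(0)=0 .
\]
So $(U^\mu,q^\mu)$ is a Cauchy family as $\mu\to0$. Its limit is a classical solution of \eqref{red} with $\mu=0$, and \eqref{rate} holds.

\emph{Step 3: the case $d=0$, $M=1$.} We lift the given solution of \eqref{BN} to a solution of \eqref{TS} with $\mu=0$. Fix $(t,x)$ and evaluate the macroscopic fields at $(t,\bar X(t,x))$. By \eqref{nocontact}, the closed ball $\overline{B(0,r)}$ embeds in the torus $\R^3/(\nabla\bar X)\Z^3$. Let $v$ minimize $\int|(\nabla v)^\circ|^2$ over this torus, under the constraints
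\[
v(z)-(\nabla U)z\ \text{ periodic},\qquad v|_{B(0,r)}\in\cS,\qquad v(0)=0,\qquad\dv v=(\sigma+p)/\nu .
\]
The last line of \eqref{BN} is the compatibility condition for these constraints. By Stokes regularity, $v$ is smooth in $(t,x,z)$ on each side of the sphere, and Lipschitz across it.

Let $F$ be the gradient in $y$ of the flow of $v$ starting from $\Psi(x,y)-\mathsf c_1(x)$. This flow transports the ball and the lattice, so $F$ is periodic and piecewise smooth, and $\det F=J$. Lift the value of $F$ on $B_1$ through the covering $\Phi$ to a path $G$, and put $H=F-\nabla_y\ee(G)$. The Euler--Lagrange equation for $v$ is \eqref{cell} with $\mu=0$. We obtain a smooth solution $V^0$ of \eqref{TS} with $\mu=0$ on $[0,T]$.

Now take $V^\flat=V^0$. As long as \eqref{boot} holds, Steps 1 and 2 give \eqref{rate}. The transport equation for $H^\mu-H^0$ then gives $\|H^\mu-H^0\|_4\le C\mu$. For small $\mu$ this improves \eqref{boot}, which therefore holds up to time $T$. \qed

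\subsection{Lagrangian formulation and approximate solution}
In the rest of this section we prove Proposition~\ref{p:eps}. Constants may now depend on $\mu$ and $V$, but not on $\e$.

\emph{A family of problems.} Put $\tau_\e k=(\e k,\Gamma_\e k)$. Then $\tau_\e k=(0,\Gamma k)+\e bk$, where the matrix $b$ is bounded uniformly in $\e$ and its first block is $I$. We call a function of $(\omega,y)$ \emph{$\e$-stationary} if $\phi(\omega,y+k)=\phi(\omega+\tau_\e k,y)$. Such a function is $n\Z^3$-periodic in $y$. We write $\aav\phi=\int_{\T^{3+d}}\int_Y\phi$ and $\nabla^\e=\e^{-1}\nabla_y$.

Let $\cV$ be the space of $\e$-stationary vector fields $\psi$ such that $\psi,\nabla^\e\psi\in L^2$ and $\nabla^\e\psi$ is admissible. We denote by $G^\psi$ the values of $\nabla^\e\psi$ on the balls. The operator
\[
(\TT\phi)(\omega,y)=\phi(\omega+\e b\kk(y),y)
\]
maps stationary functions depending on $x$ to $\e$-stationary ones. It is the identity for $y\in Y_0$, and
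\begin{equation}\label{chain}
\nabla_y\TT\phi=\TT\nabla_y\phi+\e\,\TT(\nabla_\omega\phi)\,b\nabla\kk .
\end{equation}
In Sobolev norms, $\TT$ costs a fixed number of derivatives in $\omega$. Let $\rho^\e=\TT\rho_*$, with $\rho_*$ given by \eqref{rhostar}.

We look for the Lagrangian map in the form $X=\zeta+\e\ee(G)$. Here $\zeta-x-\e y\in\cV$, $H=\nabla^\e\zeta$, and $G$ is the value of $H$ on the balls, so that $\nabla^\e X=F=\cF(H)$. We impose
\begin{equation}\label{lag}
\cN(\zeta)\psi:=\aav{\rho^\e X_{tt}\cdot\varphi+(\bS(F_tF^{-1})-pI)\cof F:\nabla^\e\varphi}=0,\qquad\varphi=\psi+\e\ee'(G)G^\psi,
\end{equation}
for all $\psi\in\cV$, with $p=p(\rho^\e,J)$. The initial data are $\zeta=x+\e(\Psi-\ee(G))$ on $Y$, with $G_j=(\mathsf r_j/\hat r_j)^{1/2}I$, and $\zeta_t=\TT U_0$.

Take $\psi=\sum_{k\in(\Z/n\Z)^3}a(\omega+\tau_\e k)\psi_0(y-k)$, with $a$ arbitrary and $\psi_0$ an $n\Z^3$-periodic field with admissible gradient. Then \eqref{lag} gives the same identity on $\R^3/n\Z^3$ for almost every $\omega$, and for every $\omega$ if $\zeta$ is continuous in $\omega$. At $\omega=0$ this is \eqref{NS}--\eqref{dyn} in Lagrangian form, with the data \eqref{data1}--\eqref{data2}.

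\emph{Structure of $\cN$.} The density $\rho^\e$ is radial on the support of $\chi_j$. Hence $\rho^\e\chi_j(y-y_j)=-\nabla_y\beta_j$, with $\beta_j$ radial, piecewise smooth and supported in $O_j$. It follows that
\[
\aav{\rho^\e\e\,\partial_t^2\ee(G)\cdot\psi}=\sum_j\aav{\beta_j\,\e^2\partial_t^2(\Phi(G_j)-G_j):\nabla^\e\psi}.
\]
The term $\aav{\rho^\e\e X_{tt}\cdot\ee'(G)G^\psi}$ also depends on $\psi$ only through $\nabla^\e\psi$. Moreover $\e^2G_{tt}$ is the gradient of the affine field $\e\zeta_{tt}$ on the balls. Therefore
\begin{equation}\label{struct}
\begin{gathered}
\cN(\zeta)\psi=\aav{\rho^\e\zeta_{tt}\cdot\psi+S[\zeta]:\nabla^\e\psi},\\
S[\zeta]=S_0(H)+S_1(H)H_t+S_2(H)(\e\zeta_{tt})+S_3(H)(\e G_t,\e G_t).
\end{gathered}
\end{equation}
The terms $S_0,S_1$ come from the stress. The terms $S_2,S_3$ come from the inertia and are supported in $Y_0$. Since $\nabla^\e\psi$ is constant on each ball, any field paired with it may be replaced there by its average, and we always do so.

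Let $\cA$ be the algebra of functions on $Y'$ which are in $W^{1,6}(D)$ and constant on each $B_j$. The $S_i$ take values in $\cA$ and are smooth in $H\in\cA$, on the set $\inf J>0$, and in $\omega$, uniformly in $\e$. The map $S_1(H)$ is linear on $\cA$, $S_2(H)$ is linear on fields of $L^2(Y)$ which are affine on the balls, and $S_3(H)$ is bilinear. Outside the translates of $Y_0$ they act pointwise. Their values in $Y_0$ depend only on values in $Y_0$.

Fix $s=2(d+3)$. Then $H^s_\omega\cA=H^s(\T^{3+d};\cA)$ is an algebra, embedded in the continuous functions of $\omega$. A pair $(\bff,\bfg)$ stands for the functional $\psi\mapsto\aav{\bff\cdot\psi+\bfg:\nabla^\e\psi}$. We use the norms
\begin{align*}
\|(\bff,\bfg)\|_t&=\|\bff\|_{L^2(0,t;H^s_\omega L^6(Y))}+\|\bfg\|_{L^2(0,t;H^s_\omega\cA)},\\
\tn\delta_t&=\|(\delta_t,\nabla^\e\delta_t)\|_t+\e\|\delta_{tt}\|_{L^2(0,t;H^s_\omega L^6(Y))}.
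\end{align*}

\emph{The approximate solution.} From now on the two-scale fields are evaluated at $(t,\bar X(t,x))$. Then $\rho_*$ is independent of time, $H_t=K$, and $\av H=\nabla\bar X$. By \eqref{dio} we can write $H=\nabla\bar X+\nabla_y\xi$, with $\xi$ stationary and $\av\xi$ independent of time. We choose $\xi=\Psi-\ee(G)-y$ at $t=0$. Put
\[
\tilde\xi=\xi+\nabla\bar X\,(y-\kk(y)),\qquad\zeta^a=\TT(\bar X+\e\tilde\xi).
\]
By \eqref{chain},
\begin{equation}\label{Ha}
H^a:=\nabla^\e\zeta^a=\TT H+\e\,\TT(\nabla_\omega\tilde\xi)\,b\nabla\kk ,
\end{equation}
and this field is admissible. The initial value of $\zeta^a$ is exactly the required one. Its initial velocity is $\TT U_0-\e v_0$, where $v_0=-\TT\tilde\xi_t(0)\in\cV$.

Below we use three time derivatives of $V$, and a number of derivatives in $\omega$ which depends only on $d$ and $\varsigma$. This fixes $\ell$.

\begin{lemma}\label{resid}
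We have $\cN(\zeta^a)=(\bff,\bfg)$ with $\|(\bff,\bfg)\|_T\le C\e$.
\end{lemma}
\begin{proof}
Let $S=S_0(H)+S_1(H)H_t$ be the stationary field computed from the two-scale solution and $\rho_*$. By \eqref{struct} and \eqref{Ha},
\[
\cN(\zeta^a)=\big(\TT(\rho_*\bar X_{tt}),\TT S\big)+O(\e).
\]
For admissible $K'$ we have $\av{S:K'}=\av{J(\sigma I+\mu(2A_K^\circ+\pi I)):A_{K'}}$. By \eqref{cell} and \eqref{null}, this vanishes for $K'\in\cW_0$. So, for each $\omega$, we have $\int_{\R^3}S:\nabla_y\psi=0$ for all compactly supported $\psi$ with admissible gradient. In particular $\dv_yS=0$ in the fluid.

Split $\psi\in\cV$ into $\sum_j\chi_j\psi$ and a remainder vanishing near the balls. The first part does not contribute to $\aav{\TT S:\nabla^\e\psi}$, because $\TT$ is the identity on $Y_0$. Integrating by parts in the second, and using \eqref{chain}, we find
\[
\aav{\TT S:\nabla^\e\psi}=-\aav{\TT R\cdot\psi},\qquad R_i=\sum_{a,k}\partial_{\omega_a}S_{ik}\,\partial_{y_k}(b\kk)_a .
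\]
Derivatives in $\theta$ have mean zero, so $\av R=\dv_x\av{S\nabla\kk^\top}$. Taking $K'=E\nabla\kk$ with $E$ a constant matrix, \eqref{Sigma} and \eqref{null} give $\av{S\nabla\kk^\top}=(\sigma I+\mu\Sigma)\cof\nabla\bar X$. The momentum equation in \eqref{TS}, in Lagrangian form, thus says that $\rho_*\bar X_{tt}-R$ has mean zero.

By \eqref{dio} and elliptic regularity, $\rho_*\bar X_{tt}-R=\dv_yB$, where $B$ and its derivatives in $\omega$ are stationary and locally $W^{1,6}$ in $y$. By \eqref{chain} and an integration by parts, the functional $\aav{\TT\dv_yB\cdot\psi}$ is represented by a pair $(O(\e),-\e\TT B)$.
\end{proof}

\subsection{Uniform estimates for the linearized problem}
Let $G^a,F^a,J^a$ correspond to $H^a$. Put $\EE w=w+\e\ee'(G^a)G^w$ and $A_w=\nabla^\e(\EE w)(F^a)^{-1}$. Define
\begin{align*}
\mathfrak m(w,\psi)&=\aav{\rho^\e\EE w\cdot\EE\psi}=\aav{\rho^\e w\cdot\psi+S_2(H^a)(\e w):\nabla^\e\psi},\\
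\mathfrak a(w,\psi)&=\aav{J^a\bS(A_w):A_\psi}=\aav{S_1(H^a)\nabla^\e w:\nabla^\e\psi},\\
(\cL\delta)\psi&=\mathfrak m(\delta_{tt},\psi)+\mathfrak a(\delta_t,\psi)+\aav{S'\nabla^\e\delta:\nabla^\e\psi}.
\end{align*}
Here $S'$ is the derivative of the expression $S[\zeta]$ in \eqref{struct} with respect to $H$, at $\zeta^a$. It is bounded on $H^s_\omega\cA$, uniformly in $t$ and $\e$.

\begin{lemma}\label{linear}
For small $\e$, the problem $\cL\delta=(\bff,\bfg)$, $\delta(0)=\delta_t(0)=0$, has a unique solution with values in $\cV$ and $\tn\delta_T<\infty$. It satisfies $\tn\delta_T\le C\|(\bff,\bfg)\|_T$.
\end{lemma}
\begin{proof}
Both forms are symmetric and Lipschitz in time. We extend them by their values at $T$ for $t>T$. Elements of $\cV$ are affine on the balls and $\Phi'(G^a_j)$ is injective. Hence $\EE$ and its inverse are uniformly bounded for each of $\|w\|_{L^2}$ and $\|\nabla^\e w\|_{L^2}$. The periodic version of \eqref{korn} then gives
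\[
\mathfrak m(w,w)\simeq\|w\|_{L^2}^2,\qquad\mathfrak a(w,w)\simeq\|\nabla^\e w\|_{L^2}^2 .
\]
An integration by parts in the fluid also gives
\begin{equation}\label{ibp}
\e|\aav{\bfg:\nabla^\e\psi}|\le C\|\bfg\|_{L^2_\omega\cA}\|\psi\|_{L^2}\qquad\forall\psi\in\cV,
\end{equation}
since the terms on the balls and spheres are controlled by the $L^2$ norm of $\psi$ on the balls.

\emph{Step 1: energy estimates.} We first omit $S'$ and set $w=\delta_t$. To differentiate $\rho^\e$ in $\omega$ later, we need a larger class of data. So we consider
\begin{equation}\label{first}
\mathfrak m(w_t,\psi)+\mathfrak a(w,\psi)=\aav{(\bff+\bfh_t)\cdot\psi+\bfg:\nabla^\e\psi},\qquad w(0)=0,\quad\bfh(0)=0 .
\end{equation}
Fix $\lambda$ large, independent of $\e$. Let $W,\tilde\bff,\tilde\bfg,\tilde\bfh$ be the products of $e^{-\lambda t}$ with $w,\bff+\lambda\bfh,\bfg,\bfh$, extended by zero for $t<0$. In Steps 1 and 2, the outer $L^2$ norms are in $(t,\omega)\in\R\times\T^{3+d}$, and $|\cdot|_{1/2}$ is the norm of $\dot H^{1/2}(\R;L^2_{\omega,y})$. We claim that
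\begin{equation}\label{base}
\begin{aligned}
&|W|_{1/2}+\|W\|_{L^2L^6}+\|\nabla^\e W\|_{L^2\cA}+\e\|W_t\|_{L^2L^6}\le C\cD,\\
&\cD:=\|\tilde\bff\|_{L^2L^6}+\|\tilde\bfg\|_{L^2\cA}+|\tilde\bfh|_{1/2}+\e\|\tilde\bfh_t\|_{L^2L^6}.
\end{aligned}
\end{equation}
Construct $W$ by the Galerkin method. Testing with $W$ gives the crude bound $\|W\|_{L^2_t\cV}\le C\cD/\e$. Testing with $\e^2W_t$, and using \eqref{ibp} and the crude bound, gives $\e\|W_t\|_{L^2L^2}\le C\cD$. This yields existence and uniqueness.

Put $a=\|W\|_{L^2_t\cV}$. Test with $W$ again, now bounding $\int\aav{\tilde\bfh_t\cdot W}\,dt$ by $C|\tilde\bfh|_{1/2}|W|_{1/2}$. This gives
\[
a^2\le C\cD(a+|W|_{1/2}).
\]
Next use the second expression for $\mathfrak m$ to write
\[
\aav{\rho^\e W_t\cdot\psi}=\aav{(\bff_1+\tilde\bfh_t)\cdot\psi+\bfg_1:\nabla^\e\psi},\qquad\|\bff_1\|_{L^2L^2}+\|\bfg_1\|_{L^2L^2}\le C(\cD+a).
\]
Following Kaplan \cite{Kap}, we test with the Hilbert transform of $W$ in time. Since $\rho^\e$ does not depend on time, we get
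\[
|W|_{1/2}^2\le C(\cD+a)a+C\cD|W|_{1/2}.
\]
Combining these inequalities gives $a+|W|_{1/2}\le C\cD$.

\emph{Step 2: regularity in one cell.} We use the following maximal regularity theorem \cite[Theorem 8.2]{DHP}. Let $\mathsf A$ be a second-order system on $D$ with continuous symmetric coefficients satisfying the Legendre--Hadamard condition, and let $1<r<\infty$. Then, for some $\lambda_1$, the Dirichlet problem for $\partial_\tau+\lambda_1+\mathsf A$ has maximal $L^2(\R_+;L^r(D))$ regularity. By perturbation, the constants are uniform over compact sets of coefficients.

Let $\bar W$ be the average of $W$ over $Y$, and let $W_j$ be the affine field equal to $W$ on $B_j$. Let $\vartheta\in C_c^\infty(Y')$ equal $1$ near $\overline Y$, and put
\[
v=\e^{-1}\vartheta\Big(W-\bar W-\sum_j\chi_j(W_j-\bar W)\Big).
\]
Then $v$ vanishes on $\partial D$ and at $t=0$. Using test functions supported in the fluid, we find
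\[
\e^2\rho^\e v_t-\dv_y\big(\bS(\nabla_yv\,(F^a)^{-1})\cof F^a\big)=\mathbf r\quad\text{in }D .
\]
For $r\in\{2,6\}$ and fixed $(t,\omega)$, Poincar\'e's inequality gives
\[
\|\mathbf r\|_{L^r}+\|v\|_{W^{1,r}}\le C\big(\|\nabla^\e W\|_{L^r(Y')}+\e\|(W,W_t)\|_{L^2(Y)}+\e\|\tilde\bff+\tilde\bfh_t\|_{L^6(Y')}+\|\tilde\bfg\|_\cA\big).
\]
The coefficients are bounded in $C^1(\overline D)$ and uniformly Lipschitz in $t$. Freeze them on a partition of the time axis independent of $\e$, and apply the theorem with $\tau=t/\e^2$. This bounds $\e^2\|v_t\|_{L^2_tL^r}+\|v\|_{L^2_tW^{2,r}}$ by the $L^2_t$ norm of the right-hand side above.

After integration in $\omega$, stationarity makes norms on $Y'$ equivalent to norms on any neighbourhood of $\overline Y$. For $r=2$, Step 1 therefore bounds $\nabla^\e W$ in $L^2H^1(D)$, hence in $L^2L^6(Y')$. The case $r=6$ then gives \eqref{base}.

\emph{Step 3: derivatives in $\omega$.} Translations in $\omega$ preserve $\cV$. Let $w$ solve \eqref{first} with $\bfh=0$, and let $|\beta|\le s$. Using difference quotients, we see that $\partial_\omega^\beta w$ solves \eqref{first} with data $\partial^\beta\bff$, $\partial^\beta\bfg$ and additional terms. These are linear combinations, over $\beta'<\beta$, of
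\[
\bfh=(\partial^{\beta-\beta'}\rho^\e)\,\partial^{\beta'}w,\qquad\bfg=\partial^{\beta-\beta'}(S_1(H^a))\nabla^\e\partial^{\beta'}w+\partial^{\beta-\beta'}(S_2(H^a))(\e\partial^{\beta'}w_t).
\]
Their norm $\cD$ is bounded by the left-hand side of \eqref{base} for $\partial^{\beta'}w$. By induction, and by truncating the data after time $t$, we get $\tn\delta_t\le C\|(\bff,\bfg)\|_t$ for all $t\le T$, when $S'$ is omitted.

\emph{Step 4: the term $S'$.} We have $\|(0,S'\nabla^\e\delta)\|_t^2\le C\int_0^t\tn\delta_{t'}^2\,dt'$. This term is thus a Volterra perturbation, and its Neumann series converges on $[0,T]$ uniformly in $\e$.
\end{proof}

\subsection{Construction of the strong solution}
We correct the initial velocity with $\delta^0=\e^2(1-e^{-t/\e})v_0$. Since $\|e^{-t/\e}\|_{L^2(0,T)}\le\sqrt\e$, we have
\[
\tn{\delta^0}_T+\|\cL\delta^0\|_T\le C\sqrt\e .
\]
For $\delta$ with $\delta(0)=0$, put $\mathcal Q(\delta)=\cN(\zeta^a+\delta)-\cN(\zeta^a)-\cL\delta$. We have
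\[
\|\nabla^\e\delta\|_{L^\infty_tH^s_\omega\cA}+\e\|G^\delta_t\|_{L^\infty_tH^s_\omega}\le C\tn\delta_T .
\]
The bound for the second term follows by interpolation between $G^\delta_t\in L^2_t$ and $\e^2G^\delta_{tt}\in L^2_t$.

The term $\rho^\e\zeta_{tt}$ in \eqref{struct} is linear and drops out of $\mathcal Q$. Each remaining nonlinear term has at most one factor which is only $L^2$ in time. The only linear term left in $\mathcal Q$ comes from the arguments $\e G_t$ of $S_3$, and it carries the factor $\e G^a_t$. Hence, for small $\delta,\delta'$,
\[
\|\mathcal Q(\delta)-\mathcal Q(\delta')\|_T\le C(\e+\tn\delta_T+\tn{\delta'}_T)\tn{\delta-\delta'}_T .
\]
By Lemmas~\ref{resid} and~\ref{linear}, the map
\[
\delta\mapsto-\cL^{-1}\big(\cN(\zeta^a)+\cL\delta^0+\mathcal Q(\delta^0+\delta)\big)
\]
is a contraction of a ball of radius $C\sqrt\e$, for small $\e$. Its fixed point gives a solution $\zeta=\zeta^a+\delta^0+\delta$ of \eqref{lag} with the required data.

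The bounds hold uniformly in $\omega$, by Sobolev embedding. Take $\omega=0$ and use $\phi(0,k+y)=\phi(\tau_\e k,y)$. With \eqref{Ha}, this gives \eqref{approx} and the bound on $u-U$. By Remark~\ref{bilip}, $X(t)$ is a bi-Lipschitz map from $\R^3/n\Z^3$ onto $\T^3$, and it is a similarity on each reference ball. Define $u\circ X=X_t$ and $\rho\circ X=\rho^\e/J$.

We have $\nabla X\in H^1_tW^{1,6}$ in the fluid and $X_{tt}\in L^2_tL^6$. By interpolation, $X_t$ is bounded. This is the regularity of a strong solution. Identity \eqref{wmom} follows from \eqref{lag}. The choice $\psi=\zeta_t$ gives \eqref{wen} with equality. Proposition~\ref{p:eps} is proved. \qed

\section{Proof of the main results}\label{sec:main}

\subsection{Weak--strong uniqueness}
We prove Proposition~\ref{p:WS}. Here $N$ is fixed, and constants may depend on it. A tilde marks the strong solution. Let $\mathfrak d(t)=\sum_i|x_i-\tilde x_i|+|R_i-\tilde R_i|$. By continuity, it suffices to argue as long as $\mathfrak d$ is small.

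Let $\vartheta_i$ be cut-offs with disjoint supports which follow the balls $\tilde\cB_i(t)$ and equal $1$ near them. The map
\[
\Theta(t,x)=x+\sum_i\vartheta_i(t,x)\Big(\tilde x_i+\frac{\tilde R_i}{R_i}(x-x_i)-x\Big)
\]
is a diffeomorphism sending $\cB_i$ onto $\tilde\cB_i$. Let $w,\varrho,\hat p,\hat a$ be the compositions with $\Theta$ of $\tilde u$, $\tilde\rho$, $\tilde p$ and $\partial_t\tilde u+\tilde u\cdot\nabla\tilde u$. Then $w\in\cS$ on each $\cB_i$. Put $v=u-w$, $\mathsf D=\partial_t+u\cdot\nabla$, and
\[
\cE_0=\int\tfrac12\rho|v|^2+\int_{\Omega_f}P_f(\rho)-P_f(\varrho)-P_f'(\varrho)(\rho-\varrho),\qquad\cE=\cE_0+\mathfrak d^2 .
\]
The kinetic energy in the bubbles controls $|\dot x_i-\dot{\tilde x}_i|^2+|\dot R_i-\dot{\tilde R}_i|^2$. Since $\cE$ is bounded and $\gamma_f>3/2$, we have
\begin{equation}\label{ws1}
|\dot{\mathfrak d}|+|\partial_t\Theta|+|\nabla\Theta-I|+\|\rho-\varrho\|_{L^{3/2}}\le C\sqrt\cE,\qquad\|v\|_{H^1}\le C(\|\nabla v\|_{L^2}+\sqrt\cE).
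\end{equation}

The field $w$ can be used in \eqref{wmom}. To see this, let $w_i\in\cS$ equal $w$ on $\cB_i$. Interpolate between $w_i$ and $w$ by a cut-off in a shell of width $h$ around $\cB_i$. In this shell $|w_i-w|\le Ch\|\nabla w\|_\infty$, so the first derivatives are dominated and converge almost everywhere as $h\to0$. The modified field belongs to $\cS$ near each bubble, and space-time mollification preserves this property.

By \eqref{kin}, $\rho\mathbf 1_{\Omega_f}$ solves the continuity equation. We test it with an extension of $P_f'(\varrho)|_{\Omega_f}$, and we test the equation for $\rho$ with $|w|^2/2$. We also use the transport formula for $\int_{\Omega_f}p_f(\varrho)$. Together with \eqref{wmom} and \eqref{wen}, these give, in time-integrated form,
\[
\dot\cE_0\le-\int\big(\bS(\nabla u):\nabla v+\rho v\cdot\mathsf Dw\big)+\int_{\cup\cB_i}p\dv v+\int_{\Omega_f}\big(p_f(\varrho)\dv u-p_f(\rho)\dv w+(\varrho-\rho)P_f''(\varrho)\mathsf D\varrho\big).
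\]
Below, $g$ denotes a function in $L^2(0,T)$. Testing the momentum equation of the strong solution with $v\circ\Theta^{-1}$ gives
\[
\Big|\int\varrho\hat a\cdot v+\bS(\nabla w):\nabla v-\hat p\dv v\Big|\le g\sqrt\cE\|v\|_{H^1}.
\]
Adding, we obtain
\begin{align*}
\dot\cE_0+\int\bS(\nabla v):\nabla v\le{}&g\sqrt\cE\|v\|_{H^1}+\int(\varrho-\rho)\hat a\cdot v-\int\rho v\cdot(\mathsf Dw-\hat a)+\int_{\cup\cB_i}(p-\hat p)\dv v\\
&-\int_{\Omega_f}\big(p_f(\rho)-p_f(\varrho)-p_f'(\varrho)(\rho-\varrho)\big)\dv w\\
&+\int_{\Omega_f}(\varrho-\rho)P_f''(\varrho)(\mathsf D\varrho+\varrho\dv w).
\end{align*}
Let $z=\mathsf D\Theta-w$. Then $|z|\le C(|v|+\sqrt\cE)$ and $\mathsf Dw-\hat a=(\nabla\tilde u\circ\Theta)z$. In the fluid, $\mathsf D\varrho+\varrho\dv w=(\nabla\tilde\rho\circ\Theta)\cdot z+O(g\sqrt\cE)$. On the bubbles, $|p-\hat p|\le C\mathfrak d$.

We estimate the terms containing $\varrho-\rho$ by \eqref{ws1} and H\"older's inequality with exponents $3/2,6,6$. The whole right-hand side is then at most $g\cE+g\sqrt\cE\|v\|_{H^1}$. Since $\int\bS(\nabla v):\nabla v\ge\mu\|\nabla v\|_{L^2}^2$, we get $\cE(t)\le C\int_0^t(1+g^2)\cE$. Hence $\cE=0$, and the two solutions coincide. \qed

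\subsection{Proof of Theorem~\ref{main}}
Take $T$ and $V^\mu$ from Proposition~\ref{p:TS}, and the solution of \eqref{BN} associated with $(U^0,q^0)$. Propositions~\ref{p:eps} and~\ref{p:WS} give existence and uniqueness.

The bounds on $F$ and $F^{-1}$ do not depend on $\mu$. By \eqref{approx}, they hold with a larger constant for $\e^{-1}\nabla X$, if $\e_\mu$ is small. Remark~\ref{bilip} then gives the bounds on the radii and the distances. This proves (i).

By \eqref{rate}, the flows of $U^\mu$ and $U^0$ differ by $O(\mu)$, and $q^\mu-q^0=O(\mu)$ uniformly. The radius of a bubble is $\hat r_j(\det\nabla X)^{1/3}$. Thus (ii) follows from Proposition~\ref{p:eps} and the Lipschitz continuity of $(U^0,q^0)$.

For (iii), fix $(k',l)\in\Z^{3+d}\setminus\{0\}$. The average of $e^{2\pi i(k',l)\cdot\omega_k}$ over $k$ vanishes unless $\e k'+\Gamma_\e^\top l\in\Z^3$. By \eqref{dio}, this does not happen for small $\e$. So the points $\omega_k$ equidistribute in $\T^{3+d}$, and the initial empirical measures converge to $f_0$. Their images under the characteristics of \eqref{BN} converge to $f(t)$, uniformly in $t$. Now (iii) follows from (ii).

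The last assertion follows in the same way from the last assertion of Proposition~\ref{p:TS}. \qed

\subsection{Proof of Theorem~\ref{noclosure}}
The convergence is contained in Proposition~\ref{p:eps}. For the example, take $d=0$, a constant fluid density, $U_0=\sin(2\pi x_1)e_1$, and a pattern of $M$ identical bubbles independent of $x$. Choose these bubbles as reference balls, so that $F=I$ initially. At $t=0$, the first component of the momentum equation in \eqref{TS} is
\[
\bar\rho D_tU_1=a\,\partial_1^2U_1,\qquad a=\nu_e+\mu\,\bA E:E,\qquad E=e_1\otimes e_1 .
\]
By \eqref{cell}, $a$ is the minimum of $\int_Y\bS(\nabla v):\nabla v$ over fields such that $v-Ey$ is periodic and $v\in\cS$ on each ball. It suffices to find two patterns with the same $M$ and the same radius, but different values of $a$.

Let $M=Q^3$, and let the radius be $(1-h)/2Q$ with $h>0$ small. Each $O_j$ is a slightly larger concentric ball. The face-centred cubic packing has density $\pi/\sqrt{18}>\pi/6$. Hence, for $Q$ large, $Y$ contains $Q^3$ disjoint closed balls of radius $1/2Q$. We fix such a $Q$ and use their centres for the first pattern. A competitor which is constant on each of these balls shows that $a$ stays bounded as $h\to0$.

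For the second pattern, use the centres of the $Q^3$ subcubes of side $1/Q$. Suppose that $a$ stays bounded along a sequence $h\to0$. By Korn's inequality, the minimizers, modulo constants, have a weak limit $v\in H^1_{\rm loc}$. It has a constant gradient $G_j\in\g$ on each of the now tangent balls.

The two affine fields agree at each contact point. Otherwise the Dirichlet integral in the gap would be bounded below by a multiple of $\int|y'|^{-2}dy'$ over a disc, which is infinite. Following a row of $Q$ balls in the direction $e_k$, we get $Ee_k=Q^{-1}\sum_{\rm row}G_je_k$. Averaging over the rows, for each $k$, gives $E=Q^{-3}\sum_jG_j\in\g$. This is false.

Hence $a\to\infty$ for the second pattern. For small $h$, the two limits have the same initial velocity and different initial accelerations. \qed

\end{document}
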